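\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\diam}{\operatorname{diam}}

\title{A short proof of the curvature bound for mated CRT maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the discrete curvature of the $\e$-mated CRT map, summed against a $C_c^2$ test function under the SLE/LQG embedding. The main theorem of Contreras Hip and Gwynne bounds this sum by $\e^{o(1)}$ when each vertex is placed at the endpoint of its cell. We give a short proof of this bound, uniformly in the test function, for $\gamma\in[\sqrt2,2)$. For every $\gamma\in(0,2)$, the same proof gives the bound when each vertex is placed at the midpoint of its cell. For endpoints and $\gamma<\sqrt2$ we obtain only a polynomial bound. We point out a gap in the original argument, and give a heuristic reason to expect that the $\e^{o(1)}$ bound fails in this last case.
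\end{abstract}

\tableofcontents

\section{Introduction}

Liouville quantum gravity (LQG) with parameter $\gamma\in(0,2)$ is the random surface with formal metric tensor $e^{\gamma\Phi}(dx^2+dy^2)$, where $\Phi$ is a variant of the Gaussian free field (GFF). It is expected to describe random planar maps at large scales; see the survey \cite{GHS}.

The curvature measure of such a metric is formally a multiple of $\Delta\Phi$, which makes sense as a distribution. Contreras Hip and Gwynne \cite{CHG} conjectured that it is the scaling limit of the discrete curvature of random planar maps. Their main theorem concerns mated CRT maps. It says that the curvature summed against a test function has size $\e^{o(1)}$, although the sum has about $\e^{-1}$ terms. In this paper we give a short proof of this cancellation. When $\gamma<\sqrt2$, our proof requires a change in the position of each vertex within its cell.

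\subsection{Mated CRT maps and discrete curvature}

Fix $\gamma\in(0,2)$ and put $Q=\frac2\gamma+\frac\gamma2$ and $\chi=\frac2\gamma-\frac\gamma2$. Let $\Phi$ be the field of a $\gamma$-quantum cone in the circle average embedding, and let $\mu_\Phi$ be its area measure. Let $\eta$ be an independent whole-plane space-filling SLE$_{16/\gamma^2}$ from $\infty$ to $\infty$, parametrized by $\mu_\Phi$ with $\eta(0)=0$. Its left and right boundary lengths $(L,R)$ form a two-sided correlated Brownian motion \cite[Theorem 1.9]{DMS}.

\begin{defn}
Let $\Lambda^\e=\{y_j\}_{j\in\Z}$ be an independent Poisson process on $\R$ of intensity $\e^{-1}$, listed in increasing order. Put
\[
H_j=\eta([y_{j-1},y_j]),\qquad m_j^L=\min_{[y_{j-1},y_j]}L,\qquad m_j^R=\min_{[y_{j-1},y_j]}R .
\]
We call $H_j$ the \emph{cell} of $j$. Two integers $j<k$ are \emph{$L$-adjacent} if $m_l^L\ge\max\{m_j^L,m_k^L\}$ for all $j<l<k$, and $R$-adjacency is defined in the same way. The \emph{mated CRT map} has a vertex for each $j\in\Z$. Consecutive vertices are joined by one edge. Any other pair is joined by one edge for each of the two adjacency relations that it satisfies.
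\end{defn}

This is the map of \cite[Definition 1.4]{CHG}. It is a triangulation, and its discrete curvature is $K(j)=\frac\pi3(6-\deg j)$. To embed it, fix $\theta\in[0,1]$ and place the vertex $j$ at
\[
p_j=\eta\big((1-\theta)y_{j-1}+\theta y_j\big)\in H_j .
\]
We call $\theta=1$ the \emph{endpoint embedding} and $\theta=\frac12$ the \emph{midpoint embedding}. The quantity of interest is
\[
S_\e(f)=\sum_{j\in\Z}f(p_j)K(j).
\]

\subsection{Main result}

Define
\begin{equation}\label{beta}
\beta=\begin{cases}1,&\theta=\frac12,\\ \min\{1,\frac1{2\chi^2}\},&\theta\ne\frac12,\end{cases}
\qquad\qquad \nu=\frac{1-\beta}{2-\beta}.
\end{equation}
Since $2\chi^2\le1$ exactly when $\gamma\ge\sqrt2$, we have $\nu=0$ if $\gamma\ge\sqrt2$ or $\theta=\frac12$.

\begin{theorem}\label{main}
Suppose that $\gamma\in[\sqrt2,2)$ and $\theta\in[0,1]$, or that $\gamma\in(0,2)$ and $\theta=\frac12$. For all $\zeta,M>0$, with probability tending to $1$ as $\e\to0$,
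\[
|S_\e(f)|\le\e^{-\zeta}\,\|\nabla^2f\|_\infty\qquad\text{for all }f\in C_c^2(B_M(0)).
\]
For all other $(\gamma,\theta)$, the same holds with $\e^{-\nu-\zeta}$ in place of $\e^{-\zeta}$.
\end{theorem}

Theorem 1.5 of \cite{CHG} is the statement $S_\e(f)=\e^{o(1)}$ for one fixed $f$, with $\theta=1$ and any $\gamma\in(0,2)$. As in the proof given there, we read this as an upper bound on $|S_\e(f)|$. Theorem \ref{main} contains that statement for $\gamma\ge\sqrt2$, which includes the spanning tree and pure gravity values $\sqrt2$ and $\sqrt{8/3}$. For $\gamma<\sqrt2$ it gives that statement with midpoints in place of endpoints.

\emph{We do not prove the endpoint statement for $\gamma<\sqrt2$.} We also believe that \cite{CHG} does not prove it. The argument there uses a rotational symmetry that the conditioned curve does not have. In Section \ref{endpoint} we explain this, and why we expect the statement to be false in that range. We have no proof that it is false.

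Our proof keeps the outline of \cite{CHG}, which builds on the second moment method of Gwynne, Miller and Sheffield \cite{GMS}. We write the curvature as the divergence of a local vector field, split this field according to scale, and bound its covariance by conditioning outside two balls. The divergence identity and the use of Poisson times to make the cells local are both from \cite{CHG}.

The main simplification is Lemma \ref{decor}. After truncation the vector field is bounded, so a total variation estimate lets us replace the boundary data of a ball by constants. For constant data and midpoints, the mean is zero, because a half-turn combined with time reversal preserves the law and changes the sign. This one lemma replaces the Radon--Nikodym computations of \cite{CHG} and its separate estimates for the conditional mean, the diagonal and the off-diagonal. It also applies directly to the quantum cone, so no chain of intermediate fields is needed. Finally, we discard the smallest cells by counting them, and so we use no moment estimates for $\mu_\Phi$.

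\section{Preliminaries}\label{prelim}

We write $\D=B_1(0)$, and $\Phi_r(z)$ for the average of $\Phi$ on $\partial B_r(z)$. Vectors are identified with complex numbers, and $z\cdot w$ is the Euclidean inner product. The letter $C$ denotes constants depending only on $\gamma$. We use the Markov property and the Cameron--Martin theorem for the GFF, for which see \cite{BP}. The other inputs are the following two standard lemmas.

\subsection{Quantum cones}

\begin{lemma}[{\cite[Section 4.3 and Proposition 4.13]{DMS}}]\label{cone}
\leavevmode
\begin{enumerate}
\item[(a)] On $\D$, the field $\Phi+\gamma\log|\cdot|$ has the law of a whole-plane GFF with zero average on $\partial\D$.
\item[(b)] For $b>0$, let $\ell_b=\sup\{r>0:\Phi_r(0)+Q\log r=\gamma^{-1}\log b\}$. Then $\Phi(\ell_b\,\cdot)+Q\log\ell_b-\gamma^{-1}\log b$ has the law of $\Phi$. Almost surely, $\ell_b\to\infty$ as $b\to\infty$.
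\end{enumerate}
\end{lemma}

\subsection{Space-filling SLE}

We use the construction of $\eta$ by Miller and Sheffield \cite{IG4}. Let $\Psi$ be a whole-plane GFF modulo $2\pi\chi$, independent of $\Phi$. Its flow lines of angle $t$ are the flow lines of $\Psi+\chi t$. Those of angles $\frac\pi2$ and $-\frac\pi2$ are called left and right flow lines. The curve $\eta$ visits $w$ after $z$ if $w$ lies to the right of the left flow line from $z$ and to the left of the right one. This curve is continuous and tends to $\infty$ in both directions, and it a.s.\ visits any fixed point exactly once. Up to parametrization, its law is scale invariant.

\begin{lemma}\label{sle}
\leavevmode
\begin{enumerate}
\item[(a)] \emph{(Symmetries; \cite[Section 1.2]{IG4}.)} If $\varphi$ is a rotation by the angle $t$ about some point, then the flow lines and the curve of $\Psi\circ\varphi-\chi t$ are the images under $\varphi^{-1}$ of those of $\Psi$. Adding $\pi\chi$ to $\Psi$ exchanges the left and right flow lines, and hence reverses the curve.
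\item[(b)] \emph{(Locality; \cite[Theorems 1.1 and 1.2]{IG4}, \cite[Lemma 2.4]{GMS}.)} Let $U$ be a ball. The restriction of $\Psi$ to a neighborhood of $\overline U$ a.s.\ determines the flow lines from any fixed point of $U$ until they exit $U$. It also determines the maximal segments of $\eta$ in $U$ through the rational points of $U$, as oriented curves up to parametrization.
\item[(c)] \emph{(Merge points; \cite[Section 8.2]{DMS}.)} Fix $a<b$, and let $u$ be the time at which $L$ attains its minimum on $[a,b]$. Almost surely, the left flow lines from $\eta(a)$ and $\eta(b)$ stay in $\eta([a,b])$ until they merge, and they merge at $\eta(u)$. This point is visited exactly three times: at $u$, at the last time before $u$ when $L=L_u$, and at the first such time after $u$. The same holds for $R$ and the right flow lines.
\item[(d)] \emph{(Segments contain balls; \cite[Proposition 3.4 and Remark 3.9]{GHM}.)} Let $\zeta>0$. Almost surely there is $\delta>0$ such that every segment of $\eta$ in $B_2(0)$ of diameter $d\le\delta$ contains a ball of radius $d^{1+\zeta}$.
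\end{enumerate}
\end{lemma}

Let $\Pi=\eta(\Lambda^\e)$. Given $(\Phi,\Psi)$, this is a Poisson process of intensity $\e^{-1}\mu_\Phi$. In particular $(\Phi,\Pi)$ is independent of $\Psi$, so the points of $\Pi$ may be treated as fixed points in (b). The cells are the pieces into which $\Pi$ cuts $\eta$.

\section{Discrete curvature as a divergence}\label{comb}

Almost surely the numbers $m_j^L$ are distinct, and they are unbounded below in both directions. From each $j$ draw two \emph{$L$-arrows}: one to the nearest $i<j$ with $m_i^L<m_j^L$, and one to the nearest $k>j$ with $m_k^L<m_j^L$. Draw two $R$-arrows in the same way. Let $N(j)$ be the list of the four heads, with multiplicity, and let $\operatorname{in}(j)$ be the number of arrows ending at $j$. Write $c_j^L$ and $c_j^R$ for the merge points of the left and of the right flow lines from the two endpoints of $H_j$.

Part (a) of the next lemma is the identity of \cite[Corollary 3.5]{CHG}.

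\begin{lemma}\label{div}
\leavevmode
\begin{enumerate}
\item[(a)] We have $\deg j=2+\operatorname{in}(j)$. For compactly supported $f$,
\begin{equation}\label{identity}
S_\e(f)=\frac\pi3\sum_jT_j,\qquad\text{where}\qquad T_j=\sum_{k\in N(j)}\big(f(p_j)-f(p_k)\big).
\end{equation}
\item[(b)] The point $c_j^L$ lies in exactly three cells, namely $H_j$ and the cells of the heads of the two $L$-arrows from $j$. The same holds for $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Two vertices are joined by an $L$-arrow exactly when they are $L$-adjacent, and the arrow then points to the smaller minimum. The same is true for $R$. So an edge between consecutive vertices carries two arrows and every other edge carries one. This gives $\deg j=4+\operatorname{in}(j)-2$. Hence $6-\deg j=4-\operatorname{in}(j)$, which is the number of arrows leaving $j$ minus the number entering it. Multiply by $f(p_j)$ and sum over $j$.

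(b) Let $i<j<k$ be the two heads, and let $u$ be the time of the minimum of $L$ on $[y_{j-1},y_j]$. The last time before $u$ at which $L=m_j^L$ lies in $(y_{i-1},y_i)$, and the first such time after $u$ lies in $(y_{k-1},y_k)$. Now apply Lemma \ref{sle}(c).
\end{proof}

\section{Control of the sum near the origin}\label{near}

Fix $\zeta\in(0,1)$. In this section we prove the following.

\begin{prop}\label{local}
With probability tending to $1$ as $\e\to0$, we have $|S_\e(f)|\le\e^{-\nu-5\zeta}\|\nabla^2f\|_\infty$ for all $f\in C_c^2(B_{1/4}(0))$.
\end{prop}

\subsection{The truncation}

\begin{lemma}\label{good}
Let $E_\e$ be the event that
\begin{enumerate}
\item[(a)] at most $\e^{-1-\zeta}$ cells meet $\D$;
\item[(b)] each such cell $H_j$ has $\diam H_j\le\frac1{100}$ and contains a ball of radius $(\diam H_j)^{1+\zeta}$;
\item[(c)] each such cell has $\deg j\le\e^{-\zeta}$.
\end{enumerate}
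Then $\mathbb P(E_\e)\to1$ as $\e\to0$.
\end{lemma}

\begin{proof}
The set $\eta^{-1}(\D)$ is a.s.\ bounded, so it is enough to consider the cells with $[y_{j-1},y_j]\subset[-T,T]$ for a fixed $T$. Then (a) is the law of large numbers. By continuity of $\eta$, the largest diameter of these cells tends to $0$ in probability. Together with Lemma \ref{sle}(d), this gives (b).

For (c), consider the $L$-arrows into $j$ from the future, under the Palm law given the time $y_j$. They come from those successive record minima of $(m_k^L)_{k>j}$ which exceed $m_j^L$. Put $\xi_0=L_{y_j}-m_j^L$ and $\xi_1=L_{y_j}-m_{j+1}^L$. For $n\ge2$, let $\xi_n$ be the gap between the $(n-1)$th and $n$th records.

Apply the strong Markov property at the times when $L$ first goes below the current record, and use time reversal for $\xi_0$. We find that $\xi_0,\xi_1,\dots$ are independent, and each has the law of the maximum of a Brownian motion up to an independent exponential time. This law is exponential. So the probability of at least $n$ such arrows is
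\[
\mathbb P(\xi_1+\dots+\xi_n<\xi_0)=2^{-n}.
\]
The expected number of $j$ with $y_j\in[-T,T]$ and at least $n$ such arrows is therefore $2T\e^{-1}2^{-n}$. The other three kinds of incoming arrows are symmetric. Take $n=\lfloor\e^{-\zeta}/5\rfloor$ and use $\deg j=2+\operatorname{in}(j)$.
\end{proof}

Let $d_j$ be the diameter of $H_j\cup\bigcup_{k\in N(j)}H_k$. For $r$ a power of $2$, say that $j$ has \emph{scale} $r$ if $r/2<d_j\le r$. Put $D=B_{1/2}(0)$ and $A=\e^{-4\zeta}$. For $z\in D$ and $r\le\frac1{32}$, define
\[
J_r(z)=\{j\text{ of scale }r:\ |p_j-z|<r\},\qquad
Y_r(z)=\frac{\mathbf 1\{\#J_r(z)\le A\}}{4Ar}\sum_{j\in J_r(z)}\ \sum_{k\in N(j)}(p_j-p_k).
\]
By construction, $|Y_r(z)|\le1$.

For small $\e$, the truncation has no effect on $E_\e$:
\begin{equation}\label{count}
\#J_r(z)\le A\qquad\text{on $E_\e$, for all $z\in D$ and $\e\le r\le\tfrac1{32}$.}
\end{equation}
Indeed, if $j\in J_r(z)$, then $H_j$ and the cells of its heads lie in $B_{2r}(z)\subset\D$. These cells all meet $H_j$, so one of them has diameter at least $r/6$. Distinct cells have disjoint interiors, so by Lemma \ref{good}(b) there are at most $Cr^{-2\zeta}$ cells of diameter at least $r/6$ in $B_{2r}(z)$. By Lemma \ref{good}(c), each of them arises from at most $1+\e^{-\zeta}$ values of $j$. Thus $\#J_r(z)\le C\e^{-3\zeta}\le A$.

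\subsection{Reduction to a covariance bound}

\begin{prop}\label{cov}
Let $z,w\in D$ be distinct and nonzero, and put $s=\frac13\min\{|z-w|,|z|,|w|\}$. Then
\[
\big|\E[Y_r(z)\cdot Y_r(w)]\big|\le C\min\{1,r/s\}^{2\beta}.
\]
\end{prop}

We first deduce Proposition \ref{local} from this bound.

\begin{proof}[Proof of Proposition \ref{local}]
Let $G$ be the Dirichlet Green's function of $-\Delta$ on $D$, so that $0\le G(z,w)\le\frac1{2\pi}\log|z-w|^{-1}$. The squared $H^{-1}(D)$ norm of $Y_r$ is
\[
W_r=\int_D\int_DG(z,w)\,Y_r(z)\cdot Y_r(w)\,dz\,dw .
\]
The bound in Proposition \ref{cov} is at most $C\sum_{x\in\{z-w,z,w\}}\min\{1,r/|x|\}^{2\beta}$. Integrating it against $G$ in polar coordinates, and using $\beta\le1$, gives
\begin{equation}\label{EW}
\E W_r\le Cr^{2\beta}(\log r^{-1})^2 .
\end{equation}

Now work on $E_\e$. Let $f\in C_c^2(B_{1/4}(0))$ satisfy $\|\nabla^2f\|_\infty\le1$, and hence $\|\nabla f\|_\infty\le1$. By Lemma \ref{good}(b), if $T_j\ne0$ then $p_j\in B_{1/3}(0)$ and $j$ has scale at most $\frac1{32}$. Put $r_0=\e^{1/(2-\beta)}\ge\e$. Since $|T_j|\le4d_j$, Lemma \ref{good}(a) shows that the scales below $r_0$ contribute at most $4r_0\e^{-1-\zeta}=4\e^{-\nu-\zeta}$ to $\sum_jT_j$.

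Let $r_0\le r\le\frac1{32}$. For $j\in J_r(z)$, Taylor's theorem gives
\[
\Big|T_j-\nabla f(z)\cdot\sum_{k\in N(j)}(p_j-p_k)\Big|\le8r^2 .
\]
A vertex $j$ of scale $r$ with $T_j\neq0$ belongs to $J_r(z)$ exactly when $z$ lies in the ball $B_r(p_j)\subset D$. So by \eqref{count},
\[
\sum_{j\text{ of scale }r}T_j=\frac1{\pi r^2}\int_D\sum_{j\in J_r(z)}T_j\,dz=\frac{4A}{\pi r}\int_D\nabla f(z)\cdot Y_r(z)\,dz+O(A).
\]
The components of $\nabla f$ have bounded norm in $H_0^1(D)$, so the last integral is at most $CW_r^{1/2}$ in absolute value. By \eqref{identity},
\[
|S_\e(f)|\le C\e^{-\nu-\zeta}+CA\sum_{r_0\le r\le1/32}\big(1+r^{-1}W_r^{1/2}\big).
\]
The right side does not depend on $f$. The sum runs over $O(\log\e^{-1})$ scales, and $r_0^{\beta-1}=\e^{-\nu}$. So by \eqref{EW} the right side has expectation at most $C\e^{-\nu-4\zeta}(\log\e^{-1})^2$. Markov's inequality and Lemma \ref{good} finish the proof.
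\end{proof}

\subsection{Locality and symmetry}

Fix $z$ and $r$, and put $\rho=3r$ and $F_z=\E[Y_r(z)\mid\Phi,\Psi]$.

\begin{lemma}\label{sym}
The vector $Y_r(z)$ is a.s.\ determined by the restrictions of $\Phi,\Psi,\Pi$ to $B_\rho(z)$. Hence $F_z=F(\Phi,\Psi)$ for a function $F$ of the restrictions of the two fields to $B_\rho(z)$, with $|F|\le1$ and with $\Psi$ viewed modulo $2\pi\chi$. If $\varphi$ is the rotation by a fixed angle $t$ about $z$, then a.s.
\begin{equation}\label{rot}
F(\Phi\circ\varphi,\Psi\circ\varphi-\chi t)=e^{-it}F(\Phi,\Psi).
\end{equation}
If $\theta=\frac12$, then also a.s.
\begin{equation}\label{rev}
F(\Phi,\Psi+\pi\chi)=F(\Phi,\Psi).
\end{equation}
\end{lemma}

\begin{proof}
Put $U=B_{2r}(z)$. By Lemma \ref{sle}(b), the restrictions determine the cells contained in $U$ as oriented curves: they are the pieces between consecutive points of $\Pi$ along the segments of $\eta$ in $U$. For each such cell they determine $p_j$, which divides its $\mu_\Phi$-mass in the ratio $\theta:(1-\theta)$. By Lemma \ref{sle}(b) and (c), they also determine $c_j^L$ and $c_j^R$.

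By Lemma \ref{div}(b), the cells of all the heads of $j$ lie in $U$ if and only if each of $c_j^L,c_j^R$ belongs to three cells contained in $U$. In that case these cells identify $N(j)$. This happens for every $j\in J_r(z)$, so we can read off $J_r(z)$ and $Y_r(z)$.

By Lemma \ref{sle}(a), replacing $(\Phi,\Psi,\Pi)$ by $(\Phi\circ\varphi,\Psi\circ\varphi-\chi t,\varphi^{-1}\Pi)$ applies $\varphi^{-1}$ to every object in this construction. So it multiplies $Y_r(z)$ by $e^{-it}$. Adding $\pi\chi$ to $\Psi$ reverses each cell and exchanges $c_j^L$ with $c_j^R$. This preserves the cells as sets and preserves the arrows between them. It also preserves the points $p_j$ if $\theta=\frac12$. Averaging over $\Pi$ gives \eqref{rot} and \eqref{rev}.
\end{proof}

\subsection{Proof of Proposition \ref{cov}}

\begin{lemma}\label{decor}
Suppose that $s\ge4\rho$ and $\overline{B_s(z)}\subset\D\setminus\{0\}$. Let $\widehat F_z$ be the conditional expectation of $F_z$ given the restrictions of $\Phi$ and $\Psi$ to $\D\setminus B_s(z)$. Then $\E|\widehat F_z|^2\le C(\rho/s)^{2\beta}$.
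\end{lemma}

\begin{proof}
By Lemma \ref{cone}(a) and the Markov property, on $B_s(z)$ we have
\[
\Phi=\Phi^0+u,\qquad\Psi=\Psi^0+v .
\]
Here $u,v$ are harmonic and determined by the conditioning, while $\Phi^0,\Psi^0$ are independent zero-boundary GFFs which are independent of it. Thus $\widehat F_z=\bar F(u,v)$, where for deterministic harmonic functions $u,v$ we set
\[
\bar F(u,v)=\E F(\Phi^0+u,\Psi^0+v).
\]
By the Cameron--Martin theorem, the laws of $(\Phi^0+u,\Psi^0+v)$ restricted to $B_\rho(z)$, for different $u,v$, are mutually absolutely continuous. So \eqref{rot} and \eqref{rev} hold a.s.\ under each of them.

\medskip\noindent\emph{Step 1: constant boundary data.} We claim that $|\bar F(a,b)|\le(\rho/s)^\beta$ for all constants $a,b$. The law of $(\Phi^0,\Psi^0)$ is invariant under rotations about $z$, so \eqref{rot} gives
\begin{equation}\label{spin}
\bar F(a,b)=e^{ib/\chi}\,\bar F(a,0).
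\end{equation}
If $\theta=\frac12$, then \eqref{rev} and \eqref{spin} give $\bar F(a,b)=\bar F(a,b+\pi\chi)=-\bar F(a,b)$. Hence $\bar F(a,b)=0$.

For general $\theta$, let $Z=\Psi^0_\rho(z)$, a centered Gaussian of variance $\log(s/\rho)$. Its covariance with $\Psi^0$ equals $\log(s/\rho)$ throughout $B_\rho(z)$, so $Z$ is independent of $(\Psi^0-Z)|_{B_\rho(z)}$. Therefore $\bar F(a,\cdot)$ is the convolution of the law of $Z$ with the $2\pi\chi$-periodic function $b\mapsto\E F(\Phi^0+a,\Psi^0-Z+b)$, which is bounded by $1$. By \eqref{spin}, $\bar F(a,0)$ is the first Fourier coefficient of this convolution. So
\[
|\bar F(a,b)|\le\big|\E e^{iZ/\chi}\big|=(\rho/s)^{1/(2\chi^2)}\le(\rho/s)^\beta\qquad(\theta\neq\tfrac12).
\]

\noindent\emph{Step 2: replacing the boundary data by constants.} Put $X=\sup_{B_{s/2}(z)}(|\nabla u|+|\nabla v|)$. Let $\psi:\mathbb C\to[0,1]$ be a smooth function which equals $1$ on $B_\rho(z)$, is supported in $B_{2\rho}(z)$, and has $|\nabla\psi|\le2/\rho$. The function $g=\psi\,(u-u(z))$ has Dirichlet norm $\|g\|_\nabla\le C\rho X$, and $\Phi^0+u=\Phi^0+g+u(z)$ on $B_\rho(z)$.

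Adding $g$ to $\Phi^0$ shifts one standard Gaussian coordinate by $\|g\|_\nabla$. So it changes the law by at most $\|g\|_\nabla$ in total variation. The same applies to $v$ and $\Psi^0$. Since $|F|\le1$,
\[
\big|\bar F(u,v)-\bar F(u(z),v(z))\big|\le C\rho X .
\]

\noindent\emph{Step 3: the gradients.} The term $-\gamma\log|\cdot|$ in $\Phi$ contributes at most $2\gamma/s$ to $X$, because $|z|\ge s$. Modulo constants, the whole-plane GFF is invariant under translations and scalings. So the remaining contribution has the law of $s^{-1}$ times a fixed random variable. That variable is square integrable, since it is bounded by suprema of continuous Gaussian fields on a compact set. Thus $\E X^2\le Cs^{-2}$.

Steps 1 and 2 give $|\widehat F_z|\le(\rho/s)^\beta+C\rho X$. As $\beta\le1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cov}]
Since $|Y_r|\le1$, we may assume that $s\ge4\rho$. The closed balls of radius $s$ about $z$ and $w$ are disjoint and lie in $\D\setminus\{0\}$. Given the fields, $Y_r(z)$ and $Y_r(w)$ depend on disjoint parts of the Poisson process $\Pi$, so they are independent. Conditioning next outside $B_s(z)$, and then outside $B_s(w)$, we obtain
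\[
\E[Y_r(z)\cdot Y_r(w)]=\E[F_z\cdot F_w]=\E[\widehat F_z\cdot F_w]=\E[\widehat F_z\cdot\widehat F_w].
\]
For the last equality, note that $\widehat F_z$ depends only on the fields near $\partial B_s(z)$. The Cauchy--Schwarz inequality and Lemma \ref{decor} give the result.
\end{proof}

\section{Passing to arbitrary test functions}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\zeta<1$. Fix $b>0$, and let $\Phi^b$ be the rescaled field in Lemma \ref{cone}(b). It satisfies $\mu_{\Phi^b}(\cdot)=b^{-1}\mu_\Phi(\ell_b\,\cdot)$. Up to parametrization, $\eta$ is scale invariant and independent of $\Phi$. Hence
\[
\big(\Phi^b,\ \ell_b^{-1}\eta(b\,\cdot),\ b^{-1}\Lambda^\e\big)\overset{d}{=}\big(\Phi,\ \eta,\ \Lambda^{\e/b}\big).
\]
The triple on the left produces the original map, with the vertex $j$ placed at $p_j/\ell_b$. Apply Proposition \ref{local} to this triple and to the functions $f(\ell_b\,\cdot)$, with $\zeta/10$ in place of $\zeta$. This is allowed although $\ell_b$ is random, because the proposition holds for all test functions simultaneously. With probability tending to $1$ as $\e\to0$, we get
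\[
|S_\e(f)|\le(\e/b)^{-\nu-\zeta/2}\,\ell_b^2\,\|\nabla^2f\|_\infty\qquad\text{for all }f\in C_c^2(B_{\ell_b/4}(0)).
\]
Also $b^{\nu+\zeta/2}\ell_b^2\le\e^{-\zeta/2}$ with probability tending to $1$. Finally, $\mathbb P(\ell_b\ge4M)\to1$ as $b\to\infty$.
\end{proof}

\section{The endpoint embedding for $\gamma<\sqrt2$}\label{endpoint}

The remarks in this section are not used in the proof of Theorem \ref{main}.

\begin{remark}[The gap in the original argument]
In the proof of \cite[Lemma 4.13]{CHG}, circle averages of $\Phi$ and $\Psi$ about $z$ are fixed at values $a$ and $b$. The linear term of the Taylor expansion is then said to have mean zero, because the two fields are invariant under rotations about $z$. The fields are invariant, but this does not make the curve invariant. By Lemma \ref{sle}(a), rotating the curve changes $b$. Rotational symmetry therefore gives a relation of the form \eqref{spin}, and does not give vanishing.

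The difference matters. The observable $F=e^{i\Psi_r(z)/\chi}$ is bounded and local, and it satisfies \eqref{rot}. Its conditional expectation given the fields outside $B_s(z)$ has modulus exactly $(r/s)^{1/(2\chi^2)}$. So locality and rotational symmetry alone cannot improve the exponent in Lemma \ref{decor}. This exponent reaches the required value $1$ only when $\gamma\ge\sqrt2$.
\end{remark}

\begin{remark}[A version with the original vertex positions]
One can keep the points $\eta(y_j)$ if one averages the curvatures of consecutive vertices. Time reversal exchanges the vectors $Y_r(z)$ for $\theta=0$ and $\theta=1$, so their average satisfies both \eqref{rot} and \eqref{rev}. Running the proof with this average and with $\beta=1$ shows that, for every $\gamma\in(0,2)$, the bound $\e^{-\zeta}\|\nabla^2f\|_\infty$ of Theorem \ref{main} holds for
\[
\sum_jf(\eta(y_j))\,\frac{K(j)+K(j+1)}2 .
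\]
\end{remark}

\begin{remark}[A heuristic, not a proof]
The endpoint sum differs from the last sum by $\frac12\sum_jK(j)\big(f(\eta(y_j))-f(\eta(y_{j-1}))\big)$. To first order, this pairs $\nabla f$ with the vector field obtained by weighting the displacement across each cell by its curvature. We see no symmetry that forces the mean of this weighted displacement in the direction $e^{i\Psi/\chi}$ to vanish.

If that mean is nonzero, the vector field should behave like a multiple of $\e^{-\alpha/\gamma}e^{\alpha\Phi+i\Psi/\chi}$. The exponent $\alpha$ is fixed by requiring scaling dimension one, that is, $\alpha(Q-\frac\alpha2)+\frac1{2\chi^2}=1$. The smaller root is $\alpha=\gamma-1/\chi$, which is positive exactly when $\gamma<\sqrt2$. In that range we therefore expect the endpoint sum to have order $\e^{-(2-\gamma^2)/(4-\gamma^2)}$, apart from any values of $\gamma$ at which the mean happens to vanish.
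\end{remark}

\end{document}
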